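\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\dom}{\mathrm{dom}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\bcol}{\textup{\textsc{b-Coloring}}}
\newcommand{\bchr}{\textup{\textsc{b-Chromatic Number}}}
\newcommand{\LS}{\textup{\textsc{List Sums}}}
\newcommand{\VP}{\textup{\textsc{Vector Partition}}}

\title{$b$-coloring is W[1]-hard for feedback vertex number, distance to
cluster and modular-width, with tight exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a properly colored graph, a \emph{b-vertex} is a vertex whose closed
neighborhood carries all the colors, and the coloring is a
\emph{b-coloring} if there is a b-vertex of each color. The
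\emph{b-chromatic number} is the largest number of colors in a b-coloring.

Recent work on the parameterized complexity of b-coloring has left three
structural parameters open: feedback vertex number, distance to cluster and
modular-width. We settle all three cases. Under the Exponential Time
Hypothesis (ETH), we also determine the best exponent of the running time,
up to a constant factor. For graphs on $n$ vertices we obtain these results.
\begin{enumerate}
\item Deciding whether there is a b-coloring with $k$ colors, and computing
the b-chromatic number, are W[1]-hard for each of the three parameters. This
answers questions of Jaffke, Lima and Sharma and of Balab\'an.
\item If $p$ is the treewidth, pathwidth, treedepth, feedback vertex number
or distance to cluster, then both problems can be solved in time
$f(p)\,n^{O(2^p)}$, and under ETH they cannot be solved in time
$f(p)\,n^{o(2^p)}$.
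\item If $p$ is the modular-width, then both problems can be solved in time
$f(p)\,n^{p+O(1)}$, and under ETH they cannot be solved in time
$f(p)\,n^{o(p)}$.
\end{enumerate}
\end{abstract}


\section{Introduction}

Let the vertices of a graph $G$ be properly colored. A vertex \emph{sees} a
color if that color occurs in its closed neighborhood, and it is a
\emph{b-vertex} if it sees every color. The coloring is a \emph{b-coloring}
if there is a b-vertex of each color. The largest number of colors in a
b-coloring of $G$ is the \emph{b-chromatic number} $\chi_b(G)$. Throughout,
colorings are proper, $n=|V(G)|$, and $[r]=\{1,\dots,r\}$.

Irving and Manlove~\cite{IM} defined these notions in order to analyze a
coloring heuristic. A color class without b-vertices can be dissolved, by
giving each of its vertices a color which that vertex does not see. This
process ends precisely at the b-colorings, so $\chi_b(G)$ is its worst
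possible outcome. Two decision problems arise. Given $G$ and $k$, the problem
\bcol{} asks for a b-coloring with exactly $k$ colors, and \bchr{} asks
whether $\chi_b(G)\ge k$.

A b-coloring with $k$ colors has at least $k$ b-vertices, and each of them
has degree at least $k-1$. This count is behind the upper bound on $\chi_b$
in~\cite{IM}, and we shall use it in the following form.

\begin{proposition}\label{prop:count}
Suppose that a b-coloring has at least $k$ colors, and that all its
b-vertices lie in a set $D$ with $|D|\le k$. Then it has exactly $k$ colors,
and $D$ consists of one b-vertex of each color.
\end{proposition}

Irving and Manlove proved that \bchr{} is NP-complete, and gave a
polynomial-time algorithm for trees. The problem stays NP-complete on
bipartite~\cite{KTV}, chordal~\cite{HLS} and co-bipartite
graphs~\cite{BSSV}. Bonomo, Dur\'an, Maffray, Marenco and
Valencia-Pabon~\cite{BDMMV} solved it in polynomial time on cographs. Jaffke,
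Lima and Lokshtanov~\cite{JLL} unified most of the known tractable cases by
solving \bcol{} in time $n^{2^{O(w)}}$, given a clique-width expression of
width $w$. They observed that the Exponential Time Hypothesis (ETH) excludes
time $n^{2^{o(w)}}$. That lower bound is inherited from ordinary
coloring~\cite{FGLSZ}. No such argument is available for treewidth or
modular-width, where ordinary coloring is fixed-parameter tractable
(FPT)~\cite{book,GLO}.

The parameters that are more restrictive than clique-width have since been
studied systematically. The problem is FPT for the vertex cover
number~\cite{JLL}. Jaffke, Lima and Sharma~\cite{JLS} showed that it is FPT
for neighborhood diversity and twin cover number, and XNLP-complete for
pathwidth. Balab\'an~\cite{Bal} showed that it is W[1]-hard for treedepth,
and FPT for several parameters, among them feedback edge number and distance
to co-cluster. Exactly three parameters are undecided in his classification,
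and they remain so in the later paper of Balab\'an and Bukor~\cite{BB}.

The first is the \emph{feedback vertex number}, the least number of vertices
whose deletion leaves a forest. The second is the \emph{distance to cluster},
the least number of vertices whose deletion leaves a disjoint union of
cliques. To define the third, let $H$ be a graph on $[s]$, and let
$H[G_1,\dots,G_s]$ be obtained from disjoint graphs $G_1,\dots,G_s$ by making
$G_i$ complete to $G_j$ whenever $ij\in E(H)$. The \emph{modular-width} of
$G$ is the least $p\ge2$ such that $G$ can be built from single vertices by
such substitutions with $2\le s\le p$. The question for modular-width was
raised in~\cite{JLS}, and all three questions are posed in~\cite{Bal}. We
refer to~\cite{book} for the other notions from parameterized complexity.

\medskip

We begin, in Section~\ref{sec:pairs}, with a lemma showing that $p$
b-vertices can force the color classes to form a matching, and thereby check
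$\Omega(2^p)$ equations at once.

Section~\ref{sec:sums} introduces the arithmetic problem from which all our
reductions start, and proves a tight lower bound for it.

In Section~\ref{sec:modulator} we prove W[1]-hardness for feedback vertex
number and for distance to cluster. We also exclude, under ETH, time
$f(p)\,n^{o(2^p)}$ for these two parameters and for treedepth, pathwidth and
treewidth. To our knowledge, no exponential lower bound on the exponent was
known for any of these five parameters.

In Section~\ref{sec:mw} we prove W[1]-hardness for modular-width and exclude,
under ETH, time $f(p)\,n^{o(p)}$.

Section~\ref{sec:alg} gives algorithms that meet all these lower bounds, up
to a constant factor in the exponent.


\section{Color classes and complementary pairs}\label{sec:pairs}

Fix a nonempty set $P$ of vertices of a graph $G$. The \emph{trace} of a
vertex $v$ is $\tr(v)=N[v]\cap P$. We call $v$ \emph{full} if $\tr(v)=P$, and
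\emph{partial} if $\emptyset\ne\tr(v)\ne P$. Two vertices form a
\emph{complementary pair} if their traces partition $P$. All vertices of $P$
are b-vertices exactly when the traces in each color class cover $P$.

Bonomo, Schaudt, Stein and Valencia-Pabon~\cite{BSSV} treat the color classes
of a b-coloring as a matching in graphs of stability number two. Our graphs
have large independent sets, and the matching is instead forced by counting.

\begin{lemma}\label{lem:pairs}
Let $G$ be colored with $k$ colors so that every vertex of $P$ is a b-vertex,
and let $G$ have exactly $k-t$ full vertices. Let $T$ be a set of $2t$
partial vertices such that
\begin{itemize}
\item[(i)] $\sum_{v\in T}|\tr(v)|=t\,|P|$, and
\item[(ii)] every partial vertex outside $T$ has the color of a full vertex.
\end{itemize}
Then the color classes partition $T$ into $t$ complementary pairs.
\end{lemma}

\begin{proof}
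At least $t$ colors occur on no full vertex. In the class of such a color the
traces cover $P$, and by (ii) every vertex with a nonempty trace lies in $T$.
As these vertices are partial, the class contains at least two vertices of
$T$. Since $|T|=2t$, there are exactly $t$ such classes, and they split $T$
into pairs. The two traces of each pair cover $P$, so their sizes add up to
at least $|P|$. By (i), they add up to exactly $|P|$ for every pair. Hence
the two traces are disjoint.
\end{proof}

In the situation of the lemma, for every $\tau\subseteq P$ the set $T$
contains equally many vertices of trace $\tau$ and of trace $P\setminus\tau$.
These are the equations that we shall use. The general device of addressing
exponentially many objects by the subsets of a small set also appears in the
lower bounds of~\cite{FGLSZ,Fou}.


\section{Sums of numbers chosen from lists}\label{sec:sums}

An instance of \LS{} consists of nonempty finite \emph{lists}
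$X_1,\dots,X_r$ of nonnegative integers, where $r\ge1$, sets
$R_1,\dots,R_q\subseteq[r]$, and nonnegative integers $b_1,\dots,b_q$. All
numbers are written in unary. The question is whether one can choose
$x_i\in X_i$, for $i\in[r]$, so that
\[
\sum_{i\in R_j}x_i=b_j\qquad\text{for all }j\in[q].
\]
The parameter is the \emph{dimension} $d=r+q$.

We may also use \emph{membership conditions} $\sum_{i\in R}x_i\in Z$, where
$Z$ is a nonempty finite set of nonnegative integers. Such a condition is
expressed by a new variable $x$ with list $\{\max Z-z: z\in Z\}$ and the
equation $x+\sum_{i\in R}x_i=\max Z$. It therefore adds two to the dimension.

The next lemma is a standard application of Sidon sets; see for
instance~\cite{DEGKO}.

\begin{lemma}\label{lem:W1}
\LS{} is W[1]-hard.
\end{lemma}

\begin{proof}
We reduce from \textsc{Multicolored Clique}~\cite{book}. We are given a graph
on $[\nu]$ and a partition $V_1,\dots,V_r$ of its vertices, and we look for a
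clique with one vertex in each part. We may assume that $r\ge 2$ and that
there is an edge between any two parts. Put $s(u)=u+(2\nu+1)u^2$. The number
$s(u)+s(v)$ determines $u+v$ and $u^2+v^2$, and hence $\{u,v\}$. Take the
lists $X_i=\{s(u):u\in V_i\}$, and for $i<j$ impose the condition
\[
x_i+x_j\in\{s(u)+s(v): u\in V_i,\ v\in V_j,\ uv\text{ is an edge}\}.
\]
The solutions correspond to the desired cliques. The instance has polynomial
size and dimension $r^2$.
\end{proof}

Let $g$ be nondecreasing and unbounded. We say that a parameterized problem
\emph{requires exponent $\Omega(g(p))$} if there is $\delta>0$ such that, for
every sufficiently large $p$, no algorithm solves all instances of parameter
at most $p$ in time $O(s^{\delta g(p)})$, where $s$ is the size of the
instance. This excludes time $f(p)\,s^{o(g(p))}$ for every function $f$. For
graph problems we may replace $s$ by $n$, which only affects $\delta$.

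The reduction of Lemma~\ref{lem:W1} squares the parameter, so a tight bound
needs another argument. We pack many small numbers into the digits of a few
large ones, as in~\cite{PW}. The difficulty is that we have to compare a
matrix of digits with its transpose, while addition only combines digits in
the same position. Shifting the rows of both matrices turns the transposition
into a shift of each column, much as in the three-shear rotation of
images~\cite{Pae}. We test the column shifts with the Walsh--Hadamard
transform.

\begin{theorem}\label{thm:sums}
Under ETH, \LS{} requires exponent $\Omega(d)$.
\end{theorem}

\begin{proof}
Under ETH there is $\varepsilon>0$ such that $3$-colorability of graphs with
$\nu$ vertices and maximum degree at most $4$ cannot be decided in time
$O(2^{\varepsilon\nu})$; see~\cite{IPZ,CFG}. Let $H$ be such a graph. Fix
$h=2^m$ with $m\ge1$, let $\Gamma=\mathbb{F}_2^m$, and write
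$\xi\cdot i\in\{0,1\}$ for the scalar product on $\Gamma$. In this proof, the
constants in the $O$-notation may depend on $h$.

Split $V(H)$ as evenly as possible into sets $V_i$, $i\in\Gamma$. Group the
edges according to the unordered pair of parts containing their ends, and
distribute each group as evenly as possible among sets $E_j$, $j\in\Gamma$.
Let $V_{i,j}$ be the set of vertices of $V_i$ incident with an edge of $E_j$.
At most $4|V_i|$ edges meet $V_i$, and they form at most $h$ groups. Hence
\[
|V_{i,j}|\le 2\,(4|V_i|/h+h)\le 8\nu/h^2+O(1).
\]
Let $M=\max_{i,j}3^{|V_{i,j}|}$. For each pair $i,j$, give the maps
$V_{i,j}\to[3]$ distinct \emph{codes} from $\{0,\dots,M-1\}$.

Put $B=(hM)^h=O(3^{8\nu/h})$. An integer $0\le x<B$ has $h$ digits in base
$hM$. We index their positions by $\Gamma$, and write $x(g)$ for the digit in
position~$g$. We define two families of sets.
\begin{itemize}
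\item For each map $\varphi\colon V_i\to[3]$, the set $X_i$ contains the
integer whose digit in position $g$ is the code of the restriction of
$\varphi$ to $V_{i,i+g}$.
\item For each map $\psi\colon\bigcup_iV_{i,j}\to[3]$ that leaves no edge of
$E_j$ monochromatic, the set $Y_j$ contains the integer whose digit in
position $g$ is the code of the restriction of $\psi$ to $V_{j+g,j}$.
\end{itemize}
If some $Y_j$ is empty, then $H$ is not $3$-colorable, so assume otherwise.
The graph $H$ is $3$-colorable if and only if there are $x_i\in X_i$ and
$y_j\in Y_j$ with
\begin{equation}\label{eq:shift}
x_i(g)=y_{i+g}(g)\qquad\text{for all }i,g\in\Gamma.
\end{equation}
Indeed, \eqref{eq:shift} says that the underlying maps $\varphi_i$ and
$\psi_j$ agree on $V_{i,j}$ for all $i$ and $j$. In that case the union of
the $\varphi_i$ is a coloring, since every edge lies in some $E_j$.
Conversely, the restrictions of a $3$-coloring satisfy~\eqref{eq:shift}.

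\begin{claim}\label{cl:fourier}
Condition~\eqref{eq:shift} is equivalent to
\begin{equation}\label{eq:fourier}
\sum_{i:\ \xi\cdot i=0}x_i(g)=\sum_{j:\ \xi\cdot j=\xi\cdot g}y_j(g)
\qquad\text{for all }\xi,g\in\Gamma.
\end{equation}
\end{claim}

To see this, fix $g$ and put $\Delta(i)=x_i(g)-y_{i+g}(g)$. After the
substitution $j=i+g$, condition~\eqref{eq:fourier} reads
$\sum_{i:\,\xi\cdot i=0}\Delta(i)=0$ for all $\xi$. This clearly holds if
$\Delta=0$. Conversely, if it holds, then the case $\xi=0$ gives
$\sum_i\Delta(i)=0$, and so
\[
\sum_{i}(-1)^{\xi\cdot i}\Delta(i)
=2\sum_{i:\ \xi\cdot i=0}\Delta(i)-\sum_i\Delta(i)=0
\qquad\text{for all }\xi.
\]
The matrix $((-1)^{\xi\cdot i})$ is invertible, so $\Delta=0$, and the claim
follows.

\medskip

We now write down an instance of \LS{}. For $i,j\in\Gamma$, it has a variable
$x_i$ with list $X_i$, a variable $y_j^0$ with list $\{By:y\in Y_j\}$, and a
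variable $y_j^1$ with list $\{B^2y:y\in Y_j\}$. For each $j$ we impose
\[
y_j^0+y_j^1\in\{(B+B^2)y:y\in Y_j\}.
\]
Read in base $B$, this says that $y_j^0=By_j$ and $y_j^1=B^2y_j$ for one and
the same $y_j\in Y_j$. For each $\xi\in\Gamma$ we impose
\begin{equation}\label{eq:member}
\sum_{i:\ \xi\cdot i=0}x_i+\sum_{j:\ \xi\cdot j=0}y_j^0
+\sum_{j:\ \xi\cdot j=1}y_j^1\ \in\ Z_\xi .
\end{equation}
Here $Z_\xi$ consists of the integers $u+Bw_0+B^2w_1$, with
$0\le u,w_0,w_1<B$, such that $u(g)=w_{\xi\cdot g}(g)$ for all $g$. When the
sum in~\eqref{eq:member} is formed in base $hM$, each position receives at
most $h$ nonzero digits, all smaller than $M$. So there are no carries, and
the conditions~\eqref{eq:member} are equivalent to~\eqref{eq:fourier}. By
Claim~\ref{cl:fourier}, the instance is solvable if and only if $H$ is
$3$-colorable.

We used $3h$ variables and $2h$ membership conditions, so the dimension is
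$7h$. All numbers are less than $B^3$. The size of the instance in unary is
thus $O(B^6)=O(2^{80\nu/h})$, and it can be constructed in time
$O(2^{c\nu/h})$ for an absolute constant $c$.

Let $\delta=\varepsilon/1120$ and $d\ge14\max\{1,c/\varepsilon\}$. Suppose
that all instances of dimension at most $d$ and size $s$ can be solved in
time $O(s^{\delta d})$. Choose the power of two $h$ with $7h\le d<14h$. Then
both constructing and solving the above instance take time
$O(2^{\varepsilon\nu})$, contrary to the choice of $\varepsilon$.
\end{proof}

A polynomial-time reduction raises the size of an instance to at most a fixed
power. So suppose that such a reduction sends all instances of \LS{} of
dimension at most $d(p)$ to instances of parameter at most $p$, where
$d(p)\to\infty$. Then, under ETH, the target problem requires exponent
$\Omega(d(p))$. This is how we shall apply Theorem~\ref{thm:sums}.

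For the next section we need a version with binary choices. An instance of
\VP{} consists of vectors $a_1,\dots,a_\ell,b^0,b^1$ with $2^m$ nonnegative
integer coordinates, written in unary, such that
$a_1+\dots+a_\ell=b^0+b^1\neq0$. A \emph{solution} is a sequence
$e_1,\dots,e_\ell\in\{0,1\}$ with
\[
\sum_{i:\ e_i=e}a_i=b^e\qquad\text{for }e=0,1.
\]

\begin{lemma}\label{lem:vp}
\LS{} in dimension $d$ reduces in polynomial time to \VP{} with
$m=\lceil\log_2d\rceil$.
\end{lemma}

\begin{proof}
For each $i\in[r]$ and $x\in X_i$, take the vector with entry $1$ in
coordinate $i$, entry $x$ in each coordinate $r+j$ with $i\in R_j$, and zeros
elsewhere. Let $b^1=(1,\dots,1,b_1,\dots,b_q,0,\dots,0)$, beginning with $r$
ones. A subfamily of the vectors has sum $b^1$ if and only if it selects one
element from each list and these elements satisfy all the equations. Let
$b^0$ be the sum of all the vectors minus $b^1$. If $b^0$ has a negative
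entry, the answer is no, and we output a trivial no-instance.
\end{proof}


\section{Hardness results for graphs close to forests or cluster graphs}
\label{sec:modulator}

Both reductions of this section start from an instance of \VP{}, and they
share some notation. Let $P_0$ be a set of $m$ vertices, and index the $2^m$
coordinates by the subsets $\sigma$ of $P_0$. Put
\[
a=\sum_ia_i,\qquad A_i=\sum_\sigma a_i(\sigma),\qquad A=\sum_iA_i\ge1.
\]
Let $P=P_0\cup\{\alpha_0,\alpha_1,\gamma\}$, with three new vertices. For
$\sigma\subseteq P_0$ and $e\in\{0,1\}$, let
\[
\tau(\sigma,e)=\sigma\cup\{\alpha_e,\gamma\}\qquad\text{and}\qquad
\overline\tau(\sigma,e)=P\setminus\tau(\sigma,e).
\]
These are $2^{m+2}$ distinct nonempty proper subsets of $P$. Both graphs
contain $P$ as a clique, together with the following disjoint sets of
vertices, which are joined to $P$ according to their traces.
\begin{itemize}
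\item For $i\in[\ell]$ and $e\in\{0,1\}$, a set $W_i^e$ that has
$a_i(\sigma)$ vertices of trace $\tau(\sigma,e)$ for every $\sigma$.
\item A set $Y$ that has $b^e(\sigma)$ vertices of trace
$\overline\tau(\sigma,e)$ for every $\sigma$ and $e$.
\end{itemize}
Let $W$ be the union of the sets $W_i^e$. Then $|W_i^e|=A_i$, $|W|=2A$ and
$|Y|=A$. Given $e_1,\dots,e_\ell\in\{0,1\}$, we write
$W'=\bigcup_iW_i^{e_i}$. This set has $A$ vertices, of which
$\sum_{i:\,e_i=e}a_i(\sigma)$ have trace $\tau(\sigma,e)$. Consequently,
\begin{equation}\label{eq:match}
\begin{minipage}{0.85\textwidth}
$e_1,\dots,e_\ell$ is a solution if and only if there is a perfect matching
between $W'$ and $Y$ that consists of complementary pairs.
\end{minipage}
\end{equation}

\subsection{Feedback vertex number}

\begin{theorem}\label{thm:fvs}
\bcol{} and \bchr{} are W[1]-hard when parameterized by the feedback vertex
number, and even by the sum of the feedback vertex number and the treedepth.
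Under ETH, they require exponent $\Omega(2^p)$ when $p$ is the feedback
vertex number, the treedepth, the pathwidth or the treewidth.
\end{theorem}

\begin{proof}
Let $k=2A+m+4$. We obtain $G$ from the graph on $P\cup W\cup Y$ by adding
\begin{itemize}
\item a vertex $z$ and a set $F$ of $A$ vertices, all complete to $P$;
\item for each $i\in[\ell]$, two adjacent vertices $s_i^0$ and $s_i^1$;
\item for each $v\in W_i^e$, a \emph{guard} $g_v$ adjacent to $v$ and
$s_i^e$, and a set $L_v$ of $k-2$ vertices adjacent to $g_v$ and $z$.
\end{itemize}
There are no other edges. The graph can be built in polynomial time.

After the deletion of $P\cup\{z\}$, the vertices of $F\cup Y$ are isolated.
Every other component is a tree, formed by an edge $s_i^0s_i^1$, guards
attached to its ends, and leaves attached to the guards. Such a tree has
treedepth at most $4$. Thus $G$ has feedback vertex number at most $m+4$, and
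its treedepth, pathwidth and treewidth are at most $m+8$.

\begin{claim}\label{cl:fvs1}
If there is a solution, then $G$ has a b-coloring with $k$ colors.
\end{claim}

Let $e_1,\dots,e_\ell$ be a solution, and match $W'$ with $Y$ as
in~\eqref{eq:match}. Fix any bijection $v\mapsto v^*$ from $W'$ to
$W\setminus W'$. We define a coloring $c$. The guards and the vertices of
$P\cup\{z\}$ receive $k$ distinct colors. For $v\in W'$, both $v$ and its
mate in $Y$ receive $c(g_{v^*})$, and $v^*$ receives $c(z)$. The vertices of
$F$ receive the $A$ colors $c(g_v)$ with $v\in W'$. The vertex $s_i^{e_i}$
receives $c(z)$, and $s_i^{1-e_i}$ receives $c(\gamma)$. Each set $L_v$
receives the $k-2$ colors other than $c(z)$ and $c(g_v)$. No edge is
monochromatic.

Let $v\in W_i^e$. The guard $g_v$ sees $c(z)$ on $s_i^e$ if $e=e_i$, and on
$v$ otherwise. It sees the remaining colors on $L_v\cup\{g_v\}$. The vertex
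$z$ sees all colors because there are at least two sets $L_v$. A vertex of
$P$ sees the colors of $P\cup\{z\}$. For each $v\in W'$, it also sees
$c(g_v)$ on $F$, and $c(g_{v^*})$ on $v$ or on the mate of $v$. So there is a
b-vertex of each color, which proves the claim.

\begin{claim}\label{cl:fvs2}
If $G$ has a b-coloring with at least $k$ colors, then there is a solution.
\end{claim}

Let $c$ be such a coloring. The vertices of $W\cup Y\cup F$ and of the sets
$L_v$ have degree at most $m+3$, and the vertices $s_i^e$ have degree at most
$A+1$. Both bounds are less than $k-1$. By Proposition~\ref{prop:count},
there are exactly $k$ colors, and the guards and the vertices of $P\cup\{z\}$
are b-vertices of distinct colors.

Since $s_i^0$ and $s_i^1$ are adjacent, we can choose $e_i$ so that
$c(s_i^{1-e_i})\ne c(z)$. Let $v\in W_i^{1-e_i}$. The guard $g_v$ sees
$c(z)$, but this color occurs neither on $g_v$, nor on $s_i^{1-e_i}$, nor on
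$L_v$. Therefore $c(v)=c(z)$. Thus all of $W\setminus W'$ has the color of
the full vertex $z$.

We apply Lemma~\ref{lem:pairs} with $T=W'\cup Y$ and $t=A$. The full vertices
are those of $P\cup\{z\}\cup F$, and there are $k-A$ of them. We have just
verified (ii). For (i), we use $b^0+b^1=a$ to compute
\[
\sum_{v\in T}|\tr(v)|=\sum_\sigma a(\sigma)(|\sigma|+2)
+\sum_\sigma a(\sigma)(m-|\sigma|+1)=A\,|P|.
\]
So $T$ splits into complementary pairs. The traces of $W'$ contain $\gamma$
and those of $Y$ do not, so each pair has one vertex in each of the two sets.
Now~\eqref{eq:match} proves the claim.

\medskip

By Claims~\ref{cl:fvs1} and~\ref{cl:fvs2}, the pair $(G,k)$ is equivalent to
the given instance for both problems. Lemmas~\ref{lem:W1} and~\ref{lem:vp}
give W[1]-hardness. Instances of \LS{} of dimension at most $2^{p-8}$ lead to
graphs in which all four parameters are at most $p$, so the bound on the
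exponent follows from Theorem~\ref{thm:sums}.
\end{proof}

\subsection{Distance to cluster}

Here the binary choices are made by cliques of size $k-1$. In a coloring with
$k$ colors such a clique misses exactly one color, and its b-vertices are the
vertices that see this color outside the clique.

\begin{theorem}\label{thm:cluster}
\bcol{} and \bchr{} are W[1]-hard when parameterized by the distance to
cluster $p$. Under ETH, they require exponent $\Omega(2^p)$.
\end{theorem}

\begin{proof}
Let $L=A+1$ and $k=m+5+\ell L+2A$. We obtain $G$ from the graph on
$P\cup W\cup Y$ in the following steps.
\begin{itemize}
\item Add two vertices $z_0,z_1$, and make $S=P\cup\{z_0,z_1\}$ a clique.
\item Add a set $F$ of $\ell L$ vertices complete to $P$, and a set $F'$ of
$k-2$ vertices complete to $\{z_0,z_1\}$.
\item For each $i\in[\ell]$, add a set $B_i$ of $L$ vertices, and join $z_e$
to all of $B_i\cup W_i^e$, for $e=0,1$.
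\item Add a set $Y'$ that has $b^{1-e}(\sigma)$ vertices of trace
$\overline\tau(\sigma,e)$ for every $\sigma$ and $e$, and join $z_0$ to all
of $Y'$. Note that $|Y'|=A$.
\item Extend $Y'$ to a clique $Q_0$, and each $B_i\cup W_i^0\cup W_i^1$ to a
clique $Q_i$, all of size exactly $k-1$. The vertices added in this step have
no neighbors outside their own clique.
\end{itemize}
There are no other edges. The components of $G-S$ are the cliques
$Q_0,\dots,Q_\ell$ and the single vertices of $F\cup F'\cup Y$. So the
distance to cluster is at most $m+5$.

\begin{claim}\label{cl:cl1}
If there is a solution, then $G$ has a b-coloring with $k$ colors.
\end{claim}

Let $e_1,\dots,e_\ell$ be a solution, and put $e_0=0$. Match $W'$ with $Y$ as
in~\eqref{eq:match}. The set $W\setminus W'$ has $b^{1-e}(\sigma)$ vertices
of trace $\tau(\sigma,e)$, so it can be matched with $Y'$ by complementary
pairs as well. None of these $2A$ pairs is an edge. Give a color of its own
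to each pair, to each vertex of $S$, and to each vertex of $\bigcup_iB_i$.
This uses $k$ colors. Repeat the $\ell L$ colors of $\bigcup_iB_i$ on $F$,
and put on $F'$ all colors except those of $z_0$ and $z_1$.

The vertices of $Q_i$ that are colored so far have distinct colors, none of
which occurs on $S$. So for $0\le i\le\ell$ we can complete the coloring of
$Q_i$ in such a way that it misses just the color of $z_{e_i}$. The resulting
coloring is proper. Every neighbor of $z_{e_i}$ in $Q_i$ is a b-vertex. These
neighbors make up the sets $B_i$, $W'$ and $Y'$, and each of the $2A$ pairs
meets $W'\cup Y'$. The vertices $z_0$ and $z_1$ are b-vertices because of
$F'$. Each vertex of $P$ sees the colors of $S$, of $F$ and of all the pairs.
This proves the claim.

\begin{claim}\label{cl:cl2}
If $G$ has a b-coloring with at least $k$ colors, then there is a solution.
\end{claim}

The vertices of $F\cup F'\cup Y$ and of $Q_0\setminus Y'$ have degree less
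than $k-1$, so they are not b-vertices. For $i\in[\ell]$, choose a color that
is missing from $Q_i$, and let $D_i$ be the set of vertices of $Q_i$ that see
it. Every b-vertex of $Q_i$ lies in $D_i$. As $S$ is a clique, at most one
vertex of $S$ has the chosen color. If this vertex is $z_e$, then
$D_i=B_i\cup W_i^e$ and $|D_i|=L+A_i$. In all other cases
$D_i\subseteq W_i^0\cup W_i^1$, and $|D_i|\le2A_i<L+A_i$.

All b-vertices therefore lie in $D=S\cup Y'\cup D_1\cup\dots\cup D_\ell$, and
\[
|D|\le(m+5)+A+(\ell L+A)=k.
\]
By Proposition~\ref{prop:count}, there are exactly $k$ colors, and $D$
consists of one b-vertex of each color. In particular $|D|=k$, so for each
$i$ there is $e_i$ with $D_i=B_i\cup W_i^{e_i}$.

We apply Lemma~\ref{lem:pairs} with $T=W\cup Y\cup Y'$ and $t=2A$. The full
vertices are the $k-2A$ vertices of $S\cup F$, and $T$ is the set of all
partial vertices. For every $\sigma$ and $e$, it contains $a(\sigma)$
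vertices of trace $\tau(\sigma,e)$ and equally many of trace
$\overline\tau(\sigma,e)$, so (i) holds. Hence the color classes split $T$
into complementary pairs, each with one vertex in $W$ and one in $Y\cup Y'$.
The sets $W'$ and $Y'$ both lie in $D$, so they share no color. It follows
that $W'$ is matched into $Y$. Since $|W'|=|Y|$, the claim follows
from~\eqref{eq:match}.

\medskip

The graph $G$ can be built in polynomial time, and instances of \LS{} of
dimension at most $2^{p-5}$ lead to graphs with distance to cluster at most
$p$. We conclude as in Theorem~\ref{thm:fvs}.
\end{proof}


\section{Hardness result for modular-width}\label{sec:mw}

In this reduction a number is represented by the number of colors on a
module. Two modules that induce star forests restrict such a number to an
arbitrary list, and modules that induce cliques enforce linear inequalities.
As in earlier hardness proofs~\cite{HLS,JLS}, separate stars supply
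b-vertices for the remaining colors.

\begin{theorem}\label{thm:mw}
\bcol{} and \bchr{} are W[1]-hard when parameterized by the modular-width
$p$. Under ETH, they require exponent $\Omega(p)$.
\end{theorem}

\begin{proof}
Take an instance of \LS{}, let $w$ be the largest number in its lists, and
put $K=2w+3$. We may assume that $b_j\le w|R_j|$ for all $j$, since otherwise
there is no solution. Consider the following $\rho=r+2q$ inequalities in
unknowns $t_\iota$, indexed by $\iota\in J=[r]\times\{+,-\}$:
\begin{align}
t_{i,+}+t_{i,-}&\ge2K &&(i\in[r]),\label{eq:I1}\\
\textstyle\sum_{i\in R_j}t_{i,+}&\ge K|R_j|+b_j &&(j\in[q]),\label{eq:I2}\\
\textstyle\sum_{i\in R_j}t_{i,-}&\ge K|R_j|-b_j &&(j\in[q]).\label{eq:I3}
\end{align}
We write them as $\sum_{\iota\in J_\lambda}t_\iota\ge\beta_\lambda$, for
$\lambda\in[\rho]$. Note that $0\le\beta_\lambda\le2rK$. Let $d_\iota\le\rho$
be the number of sets $J_\lambda$ that contain $\iota$.

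For each $i\in[r]$ and each sign, let $M_{i,\pm}$ be a disjoint union of
stars, with one star on $K\pm x$ vertices for every $x\in X_i$. We have
$K\pm x\ge w+3\ge\max\{3,|X_i|\}$. Put
\[
L=\sum_{\iota\in J}|V(M_\iota)|,\qquad \mu=\sum_{i\in[r]}(|X_i|+1),\qquad
k=2rK+\rho L,
\]
and note that $0<\mu<2rK$. The graph $G$ consists of the star forests
$M_\iota$ and the following parts, with no further edges:
\begin{itemize}
\item for $\lambda\in[\rho]$, a clique $C_\lambda$ of size $L$, complete to
each $M_\iota$ with $\iota\in J_\lambda$;
\item for $\lambda\in[\rho]$, an independent set $U_\lambda$ of size
$k-L-\beta_\lambda$, complete to $C_\lambda$;
\item for $\iota\in J$, an independent set $E_\iota$ of size $k-3-d_\iota L$,
complete to $M_\iota$;
\item a disjoint union $Z$ of $2rK-\mu$ stars, each with $k-1$ leaves.
\end{itemize}
All these sizes are nonnegative, and $G$ can be built in polynomial time. It
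arises by substituting star forests, cliques and independent sets into a
graph with at most $4r+2\rho+1$ vertices. The substituted graphs have
modular-width $2$. Hence the modular-width of $G$ is at most $6d+1$, where
$d=r+q$.

\begin{claim}\label{cl:mw1}
If there is a solution, then $G$ has a b-coloring with $k$ colors.
\end{claim}

Let $x_1,\dots,x_r$ be a solution and put $t_{i,\pm}=K\pm x_i$. Then
\eqref{eq:I1}--\eqref{eq:I3} hold with equality. Partition the $k$ colors
into \emph{palettes}, one of size $t_\iota$ for each $M_\iota$ and one of
size $L$ for each $C_\lambda$. Color each $C_\lambda$ with its palette.

Call a star of $M_\iota$ \emph{large} if it has at least $t_\iota$ vertices.
The large stars of $M_{i,+}$ are those with $x\ge x_i$, and the large stars
of $M_{i,-}$ are those with $x\le x_i$. So there are $\mu$ large stars in
total, and each $M_\iota$ has at least one and at most $t_\iota$ of them.
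Color $M_\iota$ from its palette, so that every large star uses the whole
palette and the centers of the large stars have distinct colors.

On $U_\lambda$ put the $k-L-\beta_\lambda$ colors that belong neither to the
palette of $C_\lambda$ nor to that of an adjacent $M_\iota$. On $E_\iota$ use
all the $k-t_\iota-d_\iota L$ colors that belong neither to the palette of
$M_\iota$ nor to that of an adjacent $C_\lambda$, with repetitions if
necessary. This is possible because $3\le t_\iota<2rK$. Now the centers of
the large stars and the vertices of the cliques are $\mu+\rho L$ b-vertices
of distinct colors. Give the other $2rK-\mu$ colors to the centers in $Z$,
and color the leaves so that these centers are b-vertices. This proves the
claim.

\begin{claim}\label{cl:mw2}
If $G$ has a b-coloring with at least $k$ colors, then there is a solution.
\end{claim}

Let $t_\iota$ be the number of colors on $M_\iota$. A leaf of $M_\iota$ has
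degree $k-2$ in $G$. The vertices of the sets $E_\iota$ and $U_\lambda$, and
the leaves of $Z$, have degree at most $L<k-1$. So every b-vertex is the
center of a star or lies in some $C_\lambda$.

The forests $M_\iota$ have at most $L$ centers altogether. If some
$C_\lambda$ had no b-vertex, there would be at most
$L+(\rho-1)L+(2rK-\mu)<k$ b-vertices. Hence every $C_\lambda$ has one.
Counting the colors that it sees gives
\[
k\le L+|U_\lambda|+\sum_{\iota\in J_\lambda}t_\iota ,
\]
and so the numbers $t_\iota$ satisfy \eqref{eq:I1}--\eqref{eq:I3}.

A vertex outside $M_\iota$ that has a neighbor in $M_\iota$ is complete to
$M_\iota$, and thus has none of the colors of $M_\iota$. If the center of a
star of $M_\iota$ is a b-vertex, then all these $t_\iota$ colors must
therefore occur on its own star. It follows that the number of b-vertices in
$M_{i,+}\cup M_{i,-}$ is at most
\begin{equation}\label{eq:stars}
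|\{x\in X_i:K+x\ge t_{i,+}\}|+|\{x\in X_i:K-x\ge t_{i,-}\}|.
\end{equation}
By~\eqref{eq:I1}, an element $x$ of both sets satisfies $t_{i,\pm}=K\pm x$.
There is at most one such element. So~\eqref{eq:stars} is at most $|X_i|+1$,
with equality only if $t_{i,\pm}=K\pm x_i$ for some $x_i\in X_i$.

At most $k-\mu$ b-vertices lie outside the forests $M_\iota$, so at least
$\mu$ lie inside them. Thus equality holds for every $i$, and we obtain
elements $x_i\in X_i$ with $t_{i,\pm}=K\pm x_i$. Now~\eqref{eq:I2}
and~\eqref{eq:I3} give $\sum_{i\in R_j}x_i=b_j$ for all $j$, which proves the
claim.

\medskip

The theorem follows from Claims~\ref{cl:mw1} and~\ref{cl:mw2}, together with
Lemma~\ref{lem:W1} and Theorem~\ref{thm:sums}.
\end{proof}

The same three parameters are left open in~\cite{BB} for
\emph{b$^*$-colorings}, in which some vertex must be adjacent to a b-vertex
of every other color. Zaker's reduction~\cite{Zak} (see also~\cite{BB})
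transfers our results. The graph $G$ has a b-coloring with $k$ colors if and
only if $G$ with a universal vertex added has a b$^*$-coloring with $k+1$
colors, and the new vertex increases each of our parameters by at most one.
So Theorems~\ref{thm:fvs}, \ref{thm:cluster} and~\ref{thm:mw} hold for
b$^*$-colorings as well.


\section{b-coloring with optimal exponents}\label{sec:alg}

It is enough to give algorithms for \bcol{} with $k\le n$, since $\chi_b(G)$
can be found by trying every such $k$. We use the theorem of
Lenstra~\cite{Len} that integer linear programming is FPT in the number of
variables. The letter $f$ denotes a computable function, not always the same
one.

\subsection{Treewidth and distance to cluster}

As in the algorithm for clique-width~\cite{JLL}, we record only how many
color classes there are of each type. Working directly with separators of
size at most $p+1$ leaves $O(2^p)$ types that can occur more than once.

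\begin{theorem}\label{thm:alg-tw}
\bcol{} can be solved in time $f(p)\,n^{O(2^p)}$, where $p$ is the treewidth,
pathwidth, treedepth, feedback vertex number or distance to cluster of the
input graph.
\end{theorem}

\begin{proof}
A \emph{piece} is a pair $(U,B)$ with $B\subseteq U\subseteq V(G)$ such that
all neighbors of $U\setminus B$ lie in $U$. Consider a coloring of $G[U]$
with colors from $[k]$, where we now allow empty classes. The \emph{type} of
a color with class $C$ is
\[
(C\cap B,\ N[C]\cap B,\ \eta),
\]
where $\eta=1$ if some vertex of $C\setminus B$ sees all $k$ colors, and
$\eta=0$ otherwise. The \emph{profile} of the coloring gives the number of
colors of each type. Let $\Pi(U,B)$ be the set of profiles of all colorings
of $G[U]$. The graph $G$ has a b-coloring with $k$ colors if and only if
$\Pi(V(G),\emptyset)$ contains the profile in which all colors have type
$(\emptyset,\emptyset,1)$.

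At most $|B|$ colors have a type with nonempty first entry, and there are
$2^{|B|+1}$ types with empty first entry. For $|B|\le p+1$ we can therefore
list $f(p)\,n^{O(2^p)}$ \emph{candidates} that include all profiles. We
compute the sets $\Pi(U,B)$ by three operations.
\begin{itemize}
\item \emph{Introducing} a vertex $v\notin U$ leads from $(U,B)$ to
$(U\cup\{v\},B\cup\{v\})$. All neighbors of $v$ in $U$ lie in $B$. So $v$ may
take any color whose type has no neighbor of $v$ in its first entry. The new
profile is determined by the old profile and the type of the chosen color.

\item \emph{Forgetting} a vertex $v\in B$ with $N(v)\subseteq U$ leads from
$(U,B)$ to $(U,B\setminus\{v\})$. The vertex $v$ sees all colors if and only
if it lies in the second entry of every type that occurs. In that case we set
$\eta=1$ for its color. Then we delete $v$ from all entries.

\item \emph{Gluing} pieces $(U_1,B)$ and $(U_2,B)$ with $U_1\cap U_2=B$ leads
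to $(U_1\cup U_2,B)$. A coloring of the union is a pair of colorings that
agree on $B$. A color with types $(X,Y_1,\eta_1)$ and $(X,Y_2,\eta_2)$ gets
the \emph{combined type} $(X,Y_1\cup Y_2,\max\{\eta_1,\eta_2\})$. Colors can
be renamed on either side. Hence profiles $\pi_1\in\Pi(U_1,B)$ and
$\pi_2\in\Pi(U_2,B)$ give rise to a candidate $\pi$ if and only if there is a
nonnegative integer matrix, indexed by pairs of types, with these properties:
it vanishes on pairs with different first entries, its row sums are $\pi_1$,
its column sums are $\pi_2$, and for each type $\theta$ the entries with
combined type $\theta$ add up to $\pi(\theta)$. This is an integer program
with $f(p)$ variables, and we solve it for every triple $\pi_1,\pi_2,\pi$.
\end{itemize}
Each operation takes time $f(p)\,n^{O(2^p)}$.

If $G$ has treewidth at most $p$, we compute a nice tree decomposition of
width at most $p$ in FPT time~\cite{Bod,book}. It builds $(V(G),\emptyset)$
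from empty pieces by polynomially many of these operations, always with
$|B|\le p+1$. This also covers pathwidth, treedepth and feedback vertex
number, since the treewidth exceeds none of them by more than one.

If $G$ has distance to cluster $p$, we find a set $S$ of size at most $p$
such that all components of $G-S$ are cliques, by branching on induced paths
with three vertices. Let $Q$ be such a component, or the empty set. Then
$(S\cup Q,S)$ is a piece. Up to the names of the colors, a coloring of
$G[S\cup Q]$ is given by a partition of $S$ and a choice of at most one
vertex of $Q$ for each part, since the remaining vertices of $Q$ form classes
of size one. We obtain $\Pi(S\cup Q,S)$ by inspecting these at most
$f(p)(n+1)^p$ possibilities. We then glue all these pieces and forget the
vertices of $S$.
\end{proof}

\subsection{Modular-width}

We use the dominance vector of~\cite{BDMMV}. For $t\in[n]$, let $\dom_G[t]$
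be the largest number of colors that have a b-vertex, over all colorings of
$G$ with exactly $t$ colors. Put $\dom_G[t]=-\infty$ if there is no such
coloring. Thus \bcol{} asks whether $\dom_G[k]=k$. Formulas for the dominance
vector of a union and of a join were given in~\cite{BDMMV}. We handle an
arbitrary substitution by an integer program over the independent sets of the
quotient, in the way that Gajarsk\'y, Lampis and Ordyniak~\cite{GLO} compute
the chromatic number.

Let $G=H[G_1,\dots,G_s]$ and fix $t$. Choose a set $D\subseteq[s]$ and
numbers $t_1,\dots,t_s$ with $\dom_{G_i}[t_i]\ne-\infty$. Let $\mathcal I$ be
the family of nonempty independent sets of $H$ that meet $N_H[i]$ for every
$i\in D$. Take nonnegative integer variables $y_I$ for $I\in\mathcal I$, and
$y_{I,i}$ for $I\in\mathcal I$ and $i\in I\cap D$. We maximize
$\sum_{I,i}y_{I,i}$ subject to
\begin{equation}\label{eq:ilp}
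\begin{aligned}
\sum_{I}y_I&=t, &\qquad \sum_{I\ni i}y_I&=t_i\quad(i\in[s]),\\
\sum_{i\in I\cap D}y_{I,i}&\le y_I\quad(I\in\mathcal I), &\qquad
\sum_{I\ni i}y_{I,i}&\le\dom_{G_i}[t_i]\quad(i\in D).
\end{aligned}
\end{equation}
An infeasible program has value $-\infty$.

\begin{lemma}\label{lem:subst}
The number $\dom_G[t]$ is the largest value of~\eqref{eq:ilp} over all
choices of $D$ and $t_1,\dots,t_s$.
\end{lemma}

\begin{proof}
Take a coloring of $G$ with $t$ colors. Let $t_i$ be the number of colors on
$G_i$, and let $D$ be the set of indices $i$ for which $G_i$ contains a
b-vertex of $G$. The \emph{support} of a color is the set of indices $i$ for
which it occurs on $G_i$. Every support belongs to $\mathcal I$. Select one
b-vertex of each color that has one. Let $y_I$ count the colors with support
$I$, and let $y_{I,i}$ count those among them whose selected vertex lies in
$G_i$. No color of $G_i$ occurs on a neighbor of $G_i$ outside $G_i$. So a
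b-vertex of $G$ in $G_i$ is also a b-vertex of the coloring induced on $G_i$.
Hence~\eqref{eq:ilp} is satisfied, and the objective counts the colors that
have a b-vertex.

Conversely, take a feasible solution. Create $y_I$ colors with support $I$,
and reserve disjoint sets of $y_{I,i}$ of them for the indices $i\in I\cap D$.
Color $G_i$ with the $t_i$ colors whose support contains $i$, using all of
them, in a way that attains $\dom_{G_i}[t_i]$. Name these colors so that each
color reserved for $i$ has a b-vertex of $G_i$. The supports are independent
in $H$, so we get a coloring of $G$ with $t$ colors. If $i\in D$, then every
support meets $N_H[i]$, and so every b-vertex of $G_i$ is a b-vertex of $G$.
Thus at least $\sum_{I,i}y_{I,i}$ colors have a b-vertex.
\end{proof}

\begin{theorem}\label{thm:alg-mw}
For a graph $G$ of modular-width $p$, the vector $\dom_G$ can be computed in
time $f(p)\,n^{p+O(1)}$. In particular, \bcol{} can be solved within this
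time.
\end{theorem}

\begin{proof}
The modular decomposition can be computed in polynomial time~\cite{MS}. After
splitting its unions and joins into binary ones, it expresses $G$ by fewer
than $n$ substitutions into graphs with at most $p$ vertices. A single vertex
has $\dom[1]=1$. At each substitution we apply Lemma~\ref{lem:subst}. There
are at most $2^pn^{p+1}$ choices of $t$, $D$ and $t_1,\dots,t_s$, and each
gives an integer program with at most $(p+1)2^p$ variables, which is solved
in time $f(p)\,n^{O(1)}$.
\end{proof}


\end{document}
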